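\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{convention}{Convention}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\defw}[1]{\textbf{\textit{#1}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\okh}{\mathrm{Okh}}
\newcommand{\TB}{\mathrm{TB}}
\newcommand{\tb}{\mathrm{tb}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bff}{\mathbf{f}}

\title{The Divisibility of Ribbon Disks in Odd Khovanov Homology and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
We show that the cobordism maps of odd Khovanov homology carry smooth four-dimensional information at odd primes. Suppose that the bands of a ribbon disk are sufficiently twisted, or are tied into knots of large Thurston--Bennequin number. We prove that the class of the disk is then a generator multiplied by the order of the first homology of its branched double cover. It follows that ribbon concordances always induce injections over a ring $R$ if and only if every odd integer is invertible in $R$. In particular, the Levine--Zemke theorem fails for odd Khovanov homology over $\ZZ$. We then show that rational odd Khovanov homology restricts the metabolizers of smooth slice disks, and so separates smooth from topological double sliceness. Lastly, we extract from odd Khovanov homology over any field a smooth concordance homomorphism that satisfies a Bennequin inequality.

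\section{Introduction}

Most of what Khovanov homology says about dimension four comes from its cobordism maps. Rasmussen used them to define a concordance homomorphism and to bound the slice genus \cite{Ra10}. Levine and Zemke proved that the map of a ribbon concordance is injective \cite{LZ19}, and Hayden and Sundberg used the maps to distinguish exotic surfaces \cite{HS24}.

Odd Khovanov homology \cite{ORS13} acquired cobordism maps much later. Migdail \cite{Mi24} and Migdail and Wehrli \cite{MW24} constructed them in Putyra's framework \cite{Pu14} and proved that they are functorial up to sign. Modulo $2$ the odd and even theories agree, so the question is what the odd maps can see away from the prime $2$. The even arguments give little guidance, since a trivial handle induces the zero map and no odd Lee deformation is known. The simplest invariant that the odd maps produce is a number attached to a 2-knot. In the even theory this number is always $1$ \cite{Ra05,Ta06}. Migdail and Wehrli conjectured that in the odd theory it is the order of the first homology of the branched double cover, and they proved this for ribbon 2-knots \cite{MW26}. Spyropoulos, Vidyarthi, and Zhang proved it in general \cite{SVZ26}. The odd number is therefore nontrivial, but it is a classical invariant.

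The same order appears for a ribbon concordance. Composing the concordance with its reverse multiplies odd Khovanov homology by an odd integer. Migdail and Wehrli deduced that the Levine--Zemke theorem holds over $\QQ$ and over $\ZZ/2^k$ \cite{MW26}, carrying out a plan announced in \cite{Mi24}. Their argument does not decide what happens over $\ZZ$ or in odd characteristic.

Our main result, \textbf{Theorem \ref{thm:div}}, applies to every ribbon disk once its bands have been twisted enough, or tied into knots of large Thurston--Bennequin number. It says that the group containing the class of the disk is infinite cyclic, and that the class is exactly $a$ times a generator, where $a$ is the order of the first homology of the branched double cover of the disk. In the even theory, by contrast, the class of a disk is always primitive. The theorem settles the ribbon concordance question for every coefficient ring. By \textbf{Corollary \ref{cor:ribbon}}, injectivity holds over $R$ precisely when all odd integers are units in $R$.

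The hypothesis of Theorem \ref{thm:div} can be met using knots of Alexander polynomial one, which suggests that its conclusion is a smooth phenomenon. We confirm this. \textbf{Theorem \ref{thm:met}} bounds the metabolizers of the smooth slice disks of a knot in terms of a single odd Khovanov Betti number. For the knots of Theorem \ref{thm:div} it shows that all smooth slice disks have the same metabolizer. \textbf{Corollary \ref{cor:double}} then turns any doubly slice ribbon knot of determinant greater than one into a ribbon knot that is topologically but not smoothly doubly slice. The first such knots were found by Meier using Heegaard Floer correction terms \cite{Me15}.

The method also applies to annuli. \textbf{Theorem \ref{thm:hom}} shows that, over any field, the ranks of the odd Khovanov homology of $(2,n)$-cables determine a concordance homomorphism that is bounded below by the maximal Thurston--Bennequin number plus one. The construction is modeled on Baldwin and Sivek's instanton invariants $\nu^\sharp$ and $\tau^\sharp$ \cite{BS21}. Its closest relatives in the even theory are due to Watson \cite{Wa17} and to Lewark and Zibrowius \cite{LeZ24}. Earlier concordance invariants involving odd Khovanov homology use gauge theory \cite{Da15} or the Bar-Natan deformation modulo $2$ \cite{DLS23}, and ours uses neither.

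Iterating the skein sequence along a twisted band is a familiar technique \cite{HW18,Wa17,Wan22}, as is the link between framed annuli and Thurston--Bennequin numbers \cite{Ru95}. What we add is control of the integral cobordism map, for all bands at once. The analytic theorem of \cite{SVZ26} is needed only in Section 5. Some natural questions remain unanswered. We obtain no bound on the slice genus, and we do not know whether our homomorphisms differ from known ones. We also do not know whether the odd Khovanov groups can shrink, as abstract groups, under a ribbon concordance.

The paper proceeds as follows. \textbf{Section 2} introduces band surfaces and their modifications. \textbf{Section 3} collects the properties of odd Khovanov homology that we use. \textbf{Section 4} proves the main theorem and treats ribbon concordance. \textbf{Section 5} concerns metabolizers and double sliceness, and \textbf{Section 6} constructs the homomorphisms.

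\section{Bands and Disks}

Everything is smooth unless we say otherwise. We write $U$ for the unknot, $-J$ for the reversed mirror image of a knot $J$, and $\Sigma_2$ for a branched double cover. We write $\TB(L)$ for the maximal Thurston--Bennequin number of an oriented link $L$. The Thurston--Bennequin number of a front is its writhe minus its number of right cusps.

\subsection{Band Surfaces}

\begin{definition}
A \defw{band surface} is an oriented immersed surface $F\subset\RR^3$ formed from disjoint disks by attaching $k$ disjoint bands, which may pass through the disks in ribbon singularities. For $I\subseteq\{1,\dots,k\}$, let $F_I$ consist of all the disks and the bands indexed by $I$. We call $F$ a \defw{ribbon disk} if it has $k+1$ disks and is abstractly connected.
\end{definition}

A band surface determines a cobordism $\emptyset\to\partial F$, with a birth for each disk and a saddle for each band. We denote this cobordism by $F$ as well. To \emph{cut} a band is to perform the reverse saddle. On each band we mark a short piece, contained in a small ball that meets no other part of $F$.

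\begin{definition}
Let $\bJ=(J_1,\dots,J_k)$ be knots and $\bff=(f_1,\dots,f_k)$ be integers. The surface $F(\bJ,\bff)$ is obtained by tying the marked piece of the $i$th band into $J_i$, with $f_i$ right-handed full twists relative to the Seifert framing.
\end{definition}

\begin{convention}\label{conv:twist}
The two edges of a band are oppositely oriented, so a left-handed half twist is a positive crossing of $\partial F$. Its $0$-resolution cuts the band, and its $1$-resolution removes the half twist. For a right-handed half twist the two resolutions are exchanged.
\end{convention}

Call a front for $\partial F$ \emph{adapted} if each marked piece appears in it as two parallel horizontal segments, in a rectangle containing nothing else. Adapted fronts exist, because a diagram with this property can be converted into a front outside the rectangles.

\begin{lemma}\label{lem:front}
Suppose that $\partial F$ has an adapted front with Thurston--Bennequin number $b$. If $f_i\leq\TB(J_i)+1$ for all $i$, then $\TB(\partial F(\bJ,\bff))\geq b$.
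\end{lemma}

\begin{proof}
After stabilizing, $J_i$ has a Legendrian representative with $\tb=f_i-1$. Open it into a long front with writhe $w$, with $c$ left cusps and $c$ right cusps, so that $w-c=f_i$. Replace the two segments in the $i$th rectangle by this long front and a small vertical translate of it.

Each crossing of the long front becomes four crossings, and each cusp becomes two cusps and one crossing. With parallel orientations the crossings at the cusps would be negative, so the band has been tied into $J_i$ with framing $w-c=f_i$. With the actual opposite orientations, each group of four crossings has total sign zero and the $2c$ crossings at the cusps are positive. They compensate for the $2c$ new right cusps, so the Thurston--Bennequin number is still $b$.
\end{proof}

\subsection{Branched Double Covers}

If $D$ is a slice disk for $K$, then $\Sigma_2(D)$ is a rational homology ball. Set $a(D)=|H_1(\Sigma_2(D))|$.

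\begin{definition}
The \defw{metabolizer} of $D$ is the kernel $M(D)$ of $H_1(\Sigma_2(K))\to H_1(\Sigma_2(D))$.
\end{definition}

The metabolizer has order $\sqrt{\det K}$ \cite{CG86}, so $a(D)\geq\sqrt{\det K}$. Two slice disks for $K$ glue to a 2-knot $D_1\cup\overline{D}_2$, and the Mayer--Vietoris sequence gives
\begin{equation}\label{eq:MV}
|H_1(\Sigma_2(D_1\cup\overline{D}_2))|=\frac{a(D_1)\,a(D_2)\,|M(D_1)\cap M(D_2)|}{\det K}.
\end{equation}

\begin{lemma}\label{lem:a}
If $D$ is a ribbon disk, then
\[
a(D)=\sqrt{\det\partial D}=|H_1(\Sigma_2(D\cup\overline D))|=a(D(\bJ,\bff))
\]
for all $\bJ$ and $\bff$.
\end{lemma}

\begin{proof}
The knot group surjects onto the group of a ribbon disk, so $H_1(\Sigma_2(\partial D))\to H_1(\Sigma_2(D))$ is onto. This gives the first equality, and \eqref{eq:MV} gives the second. The group of $D$ has a meridional generator for each disk and a relation for each band. The relation records only the ends of the band and its signed passages through the disks. Hence $D$ and $D(\bJ,\bff)$ have the same group and the same meridians, and these determine the first homology of the cover.
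\end{proof}

\section{Odd Khovanov Homology}

\subsection{The Complex and Its Cobordism Maps}

We use the unreduced theory $\okh^{h,q}$, with integer coefficients unless others are shown. The complex $C(\cD)$ of a diagram $\cD$ assigns to a vertex $\alpha$ of the cube of resolutions the exterior algebra $\Lambda^*V_\alpha$ on its $c(\alpha)$ circles. An element of $\Lambda^rV_\alpha$ has degrees
\begin{equation}\label{eq:deg}
h=|\alpha|-n_-,\qquad q=c(\alpha)-2r+|\alpha|+n_+-2n_-,
\end{equation}
where $n_\pm$ count the positive and negative crossings. Up to sign, a merge identifies two generators and a split multiplies on the left by the difference of the two new generators. A birth is an inclusion and a death is a contraction from the left. In particular, splitting a circle and merging the two pieces again gives zero. The crossingless diagram of the $(k+1)$-component unlink has homology $\Lambda^*(x_0,\dots,x_k)$, with $\Lambda^r$ in bidegree $(0,k+1-2r)$.

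We rely on the following known facts.

\begin{enumerate}[label=\textbf{(O\arabic*)},ref=(O\arabic*)]
\item\label{O:cube} \emph{Subcubes} \cite{ORS13}. Fixing the resolutions of some crossings gives the complex of the partially resolved diagram, up to shifts. Thus any band move on a link, orientable or not, has a saddle map. Its cone is the complex of the diagram with a crossing in place of the band. Saddle maps of disjoint bands commute up to sign.

\item\label{O:funct} \emph{Functoriality} \cite{Mi24,MW24}. An oriented link cobordism $F\subset\RR^3\times[0,1]$ induces a chain map of bidegree $(0,\chi(F))$, which is an isotopy invariant up to homotopy and sign. It is a composite of maps for births, deaths, saddles and Reidemeister moves. By construction, each of these preserves the resolutions of the crossings not involved in the move. When those resolutions are fixed, it restricts up to sign to the corresponding map of the partially resolved diagram. The map that removes a positive curl vanishes on the $1$-resolution, and at each vertex of the $0$-resolution it is the death of the small circle, up to sign.

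\item\label{O:tube} \emph{Tubes} \cite{MW26}. An identity cobordism with a tube attached along an arc induces an integer combination of dot maps. For a crossingless unlink this is left multiplication by an element of $\Lambda^1$.

\item\label{O:2knot} \emph{2-knots} \cite[Theorem 1.2]{SVZ26}. If a disk $\emptyset\to U$ caps off to the 2-knot $S$, then it sends $1$ to $\pm|H_1(\Sigma_2(S))|$ times the generator of $\okh^{0,1}(U)$. For ribbon 2-knots there is a combinatorial proof in \cite{MW26}.

\item\label{O:tb} \emph{The Thurston--Bennequin bound.} For an oriented link $L$ and any coefficients, $\okh^{h,q}(L)=0$ whenever $q-h<\TB(L)$. This is Ng's bound \cite{Ng05}, which Shumakovitch carried over to the odd theory \cite{Sh11}.

\item\label{O:red} \emph{Reduction and mirrors} \cite{ORS13,LP16}. The group $\okh(L)$ is the sum of two shifted copies of a reduced group, which categorifies the normalized Jones polynomial. For a nonsplit alternating link the reduced group is free of rank $\det L$. Over a field, $\okh$ has the same dimension for $L$ and for its mirror image.
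\end{enumerate}

\begin{definition}
The \defw{class} of a slice disk $D$ for $K$ is the image $[D]\in\okh^{0,1}(K)$ of $1\in\okh(\emptyset)$, where $D$ is placed in $\RR^3\times[0,1]$. It is defined up to sign.
\end{definition}

The class is nonzero, as one sees by composing $D$ with its punctured reverse and applying \ref{O:2knot}.

\subsection{Cutting at a Positive Crossing}

The even version of the next lemma is standard; see for instance \cite{HS24}.

\begin{lemma}\label{lem:cut}
Suppose that a band contains a left-handed half twist. The map induced by cutting the band is the projection onto the $0$-resolution of that crossing, followed by an isomorphism on homology.
\end{lemma}

\begin{proof}
Cut the band next to the crossing, which becomes a positive curl, and then remove the curl. By \ref{O:funct} the composite vanishes on the $1$-resolution. At a vertex of the $0$-resolution it splits off a small circle and then kills it, which is $\pm\mathrm{id}$. So the composite is the projection followed by an isomorphism of complexes. Removing the curl is itself a homotopy equivalence.
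\end{proof}

\subsection{Split Diagrams}

\begin{lemma}\label{lem:split}
Let $L$ be a link.
\begin{enumerate}[label=\alph*.]
\item Over a field, $\dim\okh(L'\sqcup L)=\dim\okh(L')\cdot\dim\okh(L)$ for every link $L'$.
\item If $D$ is a slice disk for $K$ and $[D]$ is divisible by $m$, then the chain map of $D\sqcup\mathrm{id}_L\colon L\to K\sqcup L$ is homotopic to $m$ times a chain map.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cD$ be a diagram of $L$, and write its differential as $d_{\mathrm m}+d_{\mathrm s}$, separating merges from splits. Let $C_\pm$ be $C(\cD)$ with the differential $d_{\mathrm m}\pm d_{\mathrm s}$. For a vertex $\alpha$ of any diagram, let $S(\alpha)$ be the number of splits on a path from the zero vertex to $\alpha$. The signs $(-1)^{S(\alpha)}$ give an isomorphism $C_+\cong C_-$.

For a second diagram $\cD'$ and $z\in\Lambda^rV_\beta\subset C(\cD')$, put $\rho(z)=(-1)^{r-S(\beta)}$. Since $c(\beta)+|\beta|-2S(\beta)$ is constant, \eqref{eq:deg} shows that $\rho(z)$ depends only on $q(z)$. Identify $C(\cD'\sqcup\cD)$ with $C(\cD')\otimes C(\cD)$ by the wedge product, and set
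\[
d(z\otimes y)=dz\otimes y+(-1)^{h(z)}z\otimes(d_{\mathrm m}y+\rho(z)\,d_{\mathrm s}y).
\]
On each edge of the cube this is the usual edge map times a sign. The faces belonging to only one of the two diagrams keep their products of signs, and the mixed faces anticommute. So this is a valid sign assignment, and
\begin{equation}\label{eq:split}
C(\cD'\sqcup\cD)=\bigoplus_q C^{*,q}(\cD')\otimes C_{\rho(q)}.
\end{equation}
This proves (a).

For (b), choose a movie for $D$ away from $\cD$, and let $z$ be the cycle that it produces. The elementary maps of this movie act only on the left tensor factor. By \ref{O:funct}, the map of $D\sqcup\mathrm{id}_L$ is therefore $y\mapsto z\otimes e(y)$, where $e$ multiplies by a sign at each vertex of $\cD$. Because $z$ is a nonzero cycle of bidegree $(0,1)$, the map $e\colon C_+\to C_{\rho(1)}$ is a chain map. Write $z=mz'+d\zeta$ with $z'$ a cycle of the same bidegree. Then $y\mapsto\zeta\otimes e(y)$ is a homotopy to $m$ times the chain map $y\mapsto z'\otimes e(y)$.
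\end{proof}

\section{The Divisibility of Ribbon Disks}

\begin{theorem}\label{thm:div}
For every ribbon disk $D$ with $k\geq1$ bands there is an integer $N$ with the following property. Suppose that $\TB(J_i)-f_i\geq N$ for all $i$, and let $E=D(\bJ,\bff)$. Then
\[
\okh^{0,1}(\partial E)\cong\ZZ,
\]
and $[E]$ is $a(D)$ times a generator.
\end{theorem}

The hypothesis holds if the $J_i$ are unknots and the $f_i$ are very negative. It also holds if the $f_i$ are zero and the $J_i$ have large Thurston--Bennequin number. We first filter the complex of a surface with twisted bands, and then prove the theorem.

\subsection{The Twist Filtration}

\begin{proposition}\label{prop:ss}
Let $F'$ be a band surface with $k$ bands, and let $F$ be obtained from it by inserting $N\geq1$ left-handed full twists into each band. For $s\in\{0,\dots,2N\}^k$, put $|s|=\sum s_i$ and $I(s)=\{i: s_i=2N\}$. With any coefficients, there is a spectral sequence converging to $\okh(\partial F)$ whose first page in bidegree $(h,q)$ is
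\begin{equation}\label{eq:E1}
\bigoplus_s\okh^{\,h-|s|,\;q-2|s|-k+|I(s)|}\bigl(\partial F'_{I(s)}\bigr).
\end{equation}
The differential $d_r$ has bidegree $(1,0)$ and raises $|s|$ by $r$. Up to an isomorphism of its target, the edge map onto the term $s=0$ is the map induced by cutting all the bands.
\end{proposition}

\begin{proof}
Choose a diagram $\cD$ of $\partial F$ in which the new twists on each band form a row of $2N$ positive crossings, and number each row from one end. For a vertex of the cube, let $s_i$ be the number of $1$-resolutions in the $i$th row that precede its first $0$-resolution, with $s_i=2N$ if there is none. No edge of the cube decreases any $s_i$, so $|s|$ defines a finite filtration.

The vertices with a given $s$ form a subcube, which is the cube of a diagram $\cD_s$. By Convention \ref{conv:twist}, if $s_i<2N$ then the $i$th band is cut in $\cD_s$, and the unresolved crossings of its row are curls. If $s_i=2N$, then the band is intact and has lost its $N$ twists. Thus $\cD_s$ is a diagram of $\partial F'_{I(s)}$.

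Orient $\cD_s$ as this boundary. Each of its crossings then has the same sign as in $\cD$. We have resolved $|s|+k-|I(s)|$ crossings, all positive, and $|s|$ of them received the $1$-resolution. By \eqref{eq:deg}, bidegree $(h',q')$ in $C(\cD_s)$ corresponds to bidegree $(h'+|s|,\,q'+2|s|+k-|I(s)|)$ in $C(\cD)$. This gives \eqref{eq:E1}. The edge map is the projection onto the $0$-resolution of the first crossing in every row, so the last claim follows from Lemma \ref{lem:cut}.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:div}]
Choose an adapted front for each $\partial D_I$ with $I\neq\emptyset$. Choose $N\geq1$ so that all these fronts have Thurston--Bennequin number at least $2-2N$. Given $\bJ$ and $\bff$ as in the statement, set $f_i'=f_i+N$ and $E'=D(\bJ,\bff')$. Then $E$ is obtained from $E'$ by inserting $N$ left-handed full twists into each band. Lemma \ref{lem:front} gives
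\begin{equation}\label{eq:tb}
\TB(\partial E'_I)\geq 2-2N\qquad\text{for all }I\neq\emptyset.
\end{equation}

We may assume that the $k+1$ disks are round and lie in the plane of projection. Their boundary $L$ then has homology $\Lambda^*=\Lambda^*(x_0,\dots,x_k)$. Cutting all the bands gives a map
\[
c\colon\okh^{0,1}(\partial E)\longrightarrow\okh^{0,1-k}(L)=\Lambda^k.
\]

\emph{Step 1: $c$ is injective and its cokernel is torsion-free.}
Apply Proposition \ref{prop:ss} with $q=1$ and $h\in\{0,1\}$. If $I(s)\neq\emptyset$, then $|s|\geq2N$. The quantum degree of the corresponding group in \eqref{eq:E1}, minus its homological degree, is
\[
1-h-|s|-(k-|I(s)|)\leq 1-2N.
\]
This group vanishes by \eqref{eq:tb} and \ref{O:tb}. If $I(s)=\emptyset$, then the link is $L$, whose homology is free and lies in homological degree zero. Such a term can be nonzero only when $|s|=h$.

So in bidegree $(0,1)$ the first page is the single term $\Lambda^k$ at $s=0$. In bidegree $(1,1)$ it is a free group $G$ supported at $|s|=1$. Hence $c$ identifies $\okh^{0,1}(\partial E)$ with the kernel of a homomorphism $\Lambda^k\to G$, and the cokernel of $c$ embeds in $G$.

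\emph{Step 2: $c[E]$ is $a(D)$ times a primitive element.}
Fix $j\in\{0,\dots,k\}$. Follow $E$ by the cuts, and then by the deaths of all components of $L$ except the $j$th. The result is a disk $\emptyset\to U$ that caps off to the ribbon 2-knot $E\cup\overline E$. The deaths extract from $c[E]$ the coefficient of the monomial that omits $x_j$. By \ref{O:2knot} and Lemma \ref{lem:a}, this coefficient is $\pm a(D)$. Thus $c[E]=a(D)\,u$, where every coefficient of $u\in\Lambda^k$ is $\pm1$.

\emph{Step 3: the image of $c$ has rank one.}
Let $b_i$ be the cobordism that attaches only the $i$th band of $E$ to $L$, and let $c_i$ be its reverse. The composite $c_ib_i$ is the identity cobordism of $L$ with a tube attached. By \ref{O:tube} it acts as multiplication by some $t_i\in\Lambda^1$. Since the bands are disjoint, we may reorder the saddles and obtain
\[
c[E]=\pm\, t_1\wedge\dots\wedge t_k.
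\]
This is nonzero by Step 2, so the $t_i$ are linearly independent.

The cobordism $c_ib_ic_i$ induces zero. Indeed, in a diagram where the band is short, its map at each vertex contains a split followed by the merge of the same two circles. Since the cuts can be ordered so that $c_i$ comes last, every $y$ in the image of $c$ satisfies $t_i\wedge y=0$ for all $i$. An element of $\Lambda^k$ with this property is a rational multiple of $t_1\wedge\dots\wedge t_k$.

By Steps 2 and 3, the image of $c$ is a nonzero subgroup of $\ZZ u$. By Step 1 it is all of $\ZZ u$, and $c$ is an isomorphism onto it. The element $w=c^{-1}(u)$ is therefore a generator, and $[E]=a(D)\,w$.
\end{proof}

\subsection{Ribbon Concordance}

A ribbon concordance is a concordance built from births, saddles and isotopies.

\begin{corollary}\label{cor:ribbon}
\leavevmode
\begin{enumerate}[label=\alph*.]
\item For every nonempty link $L$ and every odd $m\geq3$, there is a ribbon concordance starting at $L$ whose chain map is homotopic to $m$ times a chain map. It induces zero with coefficients in $\ZZ/m$, and with integer coefficients it kills all $m$-torsion.
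\item Let $R$ be a commutative ring. All ribbon concordances induce injections on $\okh(-;R)$ if and only if every odd integer is invertible in $R$.
\end{enumerate}
\end{corollary}

\begin{proof}
The knot $T_{2,m}\#-T_{2,m}$ is ribbon and has determinant $m^2$, so any ribbon disk $D$ for it has $a(D)=m$. Theorem \ref{thm:div} gives a ribbon disk $E$ whose class is divisible by $m$. Follow $E\sqcup\mathrm{id}_L$ by a saddle joining $\partial E$ to $L$. This is a ribbon concordance from $L$ to $\partial E\,\#\,L$, and Lemma \ref{lem:split}(b) gives (a).

For (b), Migdail and Wehrli showed that a ribbon concordance followed by its reverse acts as an odd integer \cite{MW26}. This proves injectivity when the odd integers are units. Conversely, suppose that an odd prime $p$ is not a unit in $R$. Ebert and Schelstraete showed that torsion of every order occurs in odd Khovanov homology \cite[Corollary 1.4]{ES25}. So some $\okh(L)$ has a summand $\ZZ/p^e$ with $e\geq1$. Then $\okh(L;R)$ contains the nonzero module $R/p^eR$, and the concordance from (a) with $m=p^e$ kills it.
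\end{proof}

For an example among knots with integer coefficients, take $m=3$ and let $L$ be the $(3,3,-3)$-pretzel knot, whose odd Khovanov homology has $3$-torsion \cite{Sh11}.

\section{Metabolizers of Slice Disks}

Theorem \ref{thm:div} describes the whole group in which the classes of slice disks lie. It therefore constrains every slice disk of the knot, and not only the one that we started with.

\subsection{A Bound from One Betti Number}

\begin{theorem}\label{thm:met}
Let $D_1,\dots,D_r$ be smooth slice disks for a knot $K$. Then
\[
\dim\okh^{0,1}(K;\QQ)\;\geq\;\frac{r^2\det K}{\sum_{i,j}|M(D_i)\cap M(D_j)|^2}.
\]
In particular, if this dimension is $1$, then all smooth slice disks for $K$ have the same metabolizer.
\end{theorem}

\begin{proof}
Reversing and puncturing $D_j$ gives a concordance $K\to U$, and so a functional $\lambda_j$ on $\okh^{0,1}(K;\QQ)$. By \ref{O:2knot} and \eqref{eq:MV},
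\[
\lambda_j[D_i]=\pm\frac{a(D_i)\,a(D_j)}{\det K}\,|M(D_i)\cap M(D_j)|.
\]
The matrix of these numbers has rank at most $\dim\okh^{0,1}(K;\QQ)$. Rescale its rows and columns to obtain a matrix $A$ with entries $\pm|M(D_i)\cap M(D_j)|$ and with every diagonal entry equal to $+\sqrt{\det K}$. The trace of a real matrix is at most the sum of its singular values. The Cauchy--Schwarz inequality then gives
\[
r^2\det K=(\operatorname{tr}A)^2\leq\operatorname{rank}A\cdot\sum_{i,j}A_{ij}^2,
\]
whatever the signs off the diagonal may be. This is the stated bound. For two disks with different metabolizers, the bound is greater than $1$.
\end{proof}

\subsection{Doubly Slice Knots}

A knot is \emph{doubly slice} if it is an equatorial cross-section of an unknotted 2-sphere in $S^4$. The definition makes sense in both the smooth and the locally flat category.

\begin{corollary}\label{cor:double}
Let $D$ and $E$ be as in Theorem \ref{thm:div}.
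\begin{enumerate}[label=\alph*.]
\item Every smooth slice disk for $\partial E$ has metabolizer $M(E)$. If $\det\partial D>1$, then $\partial E$ is not smoothly doubly slice.
\item Suppose that $\partial D$ is topologically doubly slice, that $\bff=0$, and that each $J_i$ has Alexander polynomial one. Then $\partial E$ is topologically doubly slice.
\end{enumerate}
\end{corollary}

\begin{proof}
The first claim in (a) combines Theorems \ref{thm:div} and \ref{thm:met}. Suppose that smooth slice disks $D_1$ and $D_2$ for $\partial E$ glue to an unknotted sphere. The left side of \eqref{eq:MV} is then $1$. Since $a(D_i)\geq\sqrt{\det\partial E}$, the two metabolizers intersect trivially. They are equal, so $\det\partial E=1$. Finally, $\det\partial E=\det\partial D$ by Lemma \ref{lem:a}.

For (b), a knot of Alexander polynomial one is topologically doubly slice. Indeed, it bounds a locally flat disk with group $\ZZ$, and the double of this disk is unknotted \cite[Section 11.7]{FQ90}. A satellite $P(J)$ is topologically doubly slice whenever $P(U)$ and $J$ are \cite[Section 3]{Me15}. The knot $\partial E$ arises from $\partial D$ by $k$ successive satellite operations, along meridians of the bands and with companions $J_i$.
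\end{proof}

The hypotheses of (b) are compatible with those of Theorem \ref{thm:div}. The positive untwisted Whitehead double of the right-handed trefoil has Alexander polynomial one and $\TB=1$ \cite{Ru95}. The connected sum of $n$ copies has $\TB\geq2n-1$, so it can serve as every $J_i$ once $n$ is large. For $\partial D$ one may take $T\#-T$ for any knot $T$ with $\det T>1$, as this knot is ribbon and doubly slice \cite{Ze65}.

\section{Concordance Homomorphisms}

We now apply the twist filtration to an annulus. Fix a field $\FF$, and take all homology with coefficients in $\FF$.

\subsection{Cables and the Cutting Map}

For a knot $J$ and $f\in\frac12\ZZ$, let $A(J,f)$ be the annulus or M\"obius band with core $J$ and $f$ right-handed full twists. Its boundary $L(J,f)$ is the $(2,2f)$-cable of $J$. Put $d_J(f)=\dim\okh(L(J,f))$, which does not depend on orientations.

\begin{definition}
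Let $\mathcal S(J)=\{f\in\tfrac12\ZZ: d_J(f+\tfrac12)<d_J(f)\}$, and let $t(J)=\sup\mathcal S(J)$.
\end{definition}

\begin{theorem}\label{thm:hom}
The number $t(J)$ is finite, and the limit
\[
\vartheta^{\mathrm{odd}}_\FF(J)=\lim_{n\to\infty}\frac{t(\#^nJ)}{n}
\]
defines a homomorphism from the smooth concordance group to $\RR$. It satisfies
\[
t(J)\leq\vartheta^{\mathrm{odd}}_\FF(J)\leq t(J)+1
\qquad\text{and}\qquad
\TB(J)+1\leq\vartheta^{\mathrm{odd}}_\FF(J).
\]
\end{theorem}

In particular, $\vartheta^{\mathrm{odd}}_\FF$ is nonzero on the topologically slice Whitehead double above, for every field $\FF$.

Cutting $A(J,f)$ across its width gives a saddle map $\okh(L(J,f))\to\okh(U)$. By \ref{O:cube} and Convention \ref{conv:twist}, its cone computes $\okh(L(J,f+\frac12))$. If the map has rank $\ell$, then
\[
d_J(f+\tfrac12)=d_J(f)+2-2\ell.
\]
The normalized Jones polynomial at $1$ is odd for a knot and even for a two-component link. By \ref{O:red}, the integers $\frac12d_J(f)$ and $\frac12d_J(f+\frac12)$ therefore have different parities, and so $\ell\neq1$. We conclude that $f\in\mathcal S(J)$ if and only if the cutting map is nonzero, and that the map is then onto. Two further consequences of \ref{O:red} are
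\begin{gather}
f\in\mathcal S(-J)\iff -f-\tfrac12\notin\mathcal S(J),\label{eq:mirror}\\
\mathcal S(U)=\{0\}\cup\{f\leq-1\}.\label{eq:unknot}
\end{gather}
The first holds because $d_{-J}(f)=d_J(-f)$. The second holds because $d_U(0)=4$ and $d_U(f)=4|f|$ for $f\neq0$.

\begin{lemma}\label{lem:members}
For every knot $J$ we have $\TB(J)\in\mathcal S(J)$. If $J$ is slice, then $0\in\mathcal S(J)$.
\end{lemma}

\begin{proof}
View $A(U,0)$ as a disk with one band. Two nested fronts with two cusps each form an adapted front for its boundary, with $\tb=-2$. Put $g=\TB(J)+1$. Lemma \ref{lem:front} gives $\TB(L(J,g))\geq-2$.

Apply Proposition \ref{prop:ss} with $F'=A(J,g)$ and $N=1$, so that $F=A(J,\TB(J))$. In bidegree $(1,0)$ the first page is
\[
\okh^{1,-1}(U)\oplus\okh^{0,-3}(U)\oplus\okh^{-1,-4}(L(J,g)),
\]
which vanishes by \ref{O:tb}. So the term $\okh^{0,-1}(U)$ at $s=0$ survives, and the cutting map is nonzero.

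Now let $\Delta$ be a slice disk for $J$. Two parallel copies of $\Delta$, followed by the cut of $A(J,0)$, form a disk $\emptyset\to U$. It caps off to the boundary of a thickening $\Delta\times[0,1]$, which is unknotted. By \ref{O:2knot} the composite sends $1$ to $\pm1$, so the cutting map is nonzero.
\end{proof}

\subsection{Connected Sums}

\begin{lemma}\label{lem:sum}
For all knots $J_1$ and $J_2$, we have $\mathcal S(J_1)+\mathcal S(J_2)\subseteq\mathcal S(J_1\#J_2)$.
\end{lemma}

\begin{proof}
A saddle map is onto exactly when the homology of its cone has dimension equal to that of its source minus that of its target. So surjectivity depends only on the isotopy class of the link together with the band.

Let $f_i\in\mathcal S(J_i)$, and place $A_i=A(J_i,f_i)$ in disjoint balls. Write $L_i=\partial A_i$. We use three disjoint band moves on $L_1\sqcup L_2$. The move $\mu$ attaches a band forming the boundary connected sum of $A_1$ and $A_2$. The move $\nu$ cuts this sum along an arc that crosses $A_1$, runs along the joining band, and crosses $A_2$. We push the interior of its band slightly off the surface. Together, $\mu$ and $\nu$ produce $L(J_1\#J_2,f_1+f_2)$. The move $\sigma$ cuts $A_1$ across its width, away from the other two.

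Perform $\sigma$ first. Its map onto $\okh(U\sqcup L_2)$ is surjective by Lemma \ref{lem:split}(a), because $f_1\in\mathcal S(J_1)$. What remains of $A_1$ is a long disk, which we retract to a small disk carrying the feet of $\mu$ and $\nu$. Now $\mu$ merges a small unknot into $L_2$, so its map is onto. After that, $\nu$ cuts $A_2$ across its width, so its map is onto because $f_2\in\mathcal S(J_2)$.

The composite of the three maps is therefore onto. By \ref{O:cube} the same is true when $\sigma$ is performed last. In that order, $\sigma$ is the cutting map of $A(J_1\#J_2,f_1+f_2)$, which must then be onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
The set $\mathcal S(J)$ is nonempty by Lemma \ref{lem:members}. By Lemma \ref{lem:sum} and \eqref{eq:unknot}, if it contains $f$ then it contains every $f'\leq f-1$. Applying this to $-J$ and using \eqref{eq:mirror}, we see that $\mathcal S(J)$ is bounded above. So $t(J)$ is finite and is attained.

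Since $t(J)+\frac12\notin\mathcal S(J)$, equation \eqref{eq:mirror} gives $t(-J)\geq-t(J)-1$. It also gives $-t(-J)-\frac12\notin\mathcal S(J)$, and hence $-t(-J)-\frac12\geq t(J)-\frac12$. Thus
\begin{equation}\label{eq:defect}
-1\leq t(J)+t(-J)\leq0.
\end{equation}
Lemma \ref{lem:sum} shows that $t$ is superadditive. Using this for $J_1,J_2$ and for $-J_1,-J_2$, together with \eqref{eq:defect}, we get
\[
t(J_1)+t(J_2)\leq t(J_1\#J_2)\leq-t(-J_1)-t(-J_2)\leq t(J_1)+t(J_2)+2.
\]
It follows that the limit exists, is additive under connected sum, and is at least $t(J)$. Likewise $t(\#^nJ)\leq-n\,t(-J)\leq n(t(J)+1)$, so the limit is at most $t(J)+1$.

If $J$ is slice, then $t(J)\geq0$ and $t(-J)\geq0$ by Lemma \ref{lem:members}, so $t(J)=0$ by \eqref{eq:defect}. Hence $\vartheta^{\mathrm{odd}}_\FF$ vanishes on slice knots and descends to the concordance group. Lastly, Legendrian connected sums and Lemma \ref{lem:members} give
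\[
t(\#^nJ)\geq\TB(\#^nJ)\geq n(\TB(J)+1)-1.
\]
Dividing by $n$ and passing to the limit proves the remaining inequality.
\end{proof}

\end{document}
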